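\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The largest support of a local maximum]{On random quadratic forms: the largest support of a local maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable equilibria of the one-locus selection model with $n$ alleles are the strict local maxima of a quadratic form $\mathbf p^T\mathbf f\,\mathbf p$ on the simplex. Let the fitnesses $f_{i,j}=f_{j,i}\in[0,1]$ be independent and identically distributed, and let $M_n$ be the largest size of the support of a local maximum. Kingman and Pittel proved bounds $M_n=O(n^{1/2})$, and Pittel conjectured that $M_n$ is polylogarithmic for a class of smooth densities. We show that $M_n=o(\log n)$ in probability for every continuous distribution, and that this is the best general bound. For Pittel's class, which includes the uniform density, $M_n\sim4\log n/\log\log n$. If the density is of order $(1-x)^{\alpha-1}$, the constant $4$ becomes $\max\{4/\alpha,\,2+2/\alpha\}$. For $\alpha\ge1$, under a Lipschitz condition, $M_n$ is concentrated on two consecutive integers, and a Poisson law decides between them. By contrast, the largest set that passes Kingman's pairwise test has size of order $n^{1/2}$.
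\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a locus with alleles $A_1,\dots,A_n$, and let $f_{i,j}=f_{j,i}\in[0,1]$ be the fitness of the pair $(A_i,A_j)$. Selection moves the vector of allele frequencies in the simplex $\Delta_n$ by the rule
\[
p_i(t+1)=p_i(t)\,\frac{\sum_jf_{i,j}p_j(t)}{V(\mathbf p(t))},\qquad V(\mathbf p):=\sum_{i,j}f_{i,j}p_ip_j .
\]
Its locally stable equilibria are the strict local maxima of $V$ on $\Delta_n$. A local maximum $\mathbf p$ with support $I=\{i:p_i>0\}$ satisfies the conditions (Kingman \cite{Kin})
\begin{equation}\label{conds}
\begin{aligned}
&\sum_{j\in I}f_{i,j}p_j=V(\mathbf p)\quad(i\in I),\qquad \sum_{j\in I}f_{i,j}p_j\le V(\mathbf p)\quad(i\notin I),\\
&\sum_{i,j\in I}f_{i,j}z_iz_j\le0\quad\text{whenever }\sum_{i\in I}z_i=0 .
\end{aligned}
\end{equation}
Suppose that the $f_{i,j}$, $i\le j$, are independent, with a common continuous distribution $F$. How many alleles can selection maintain? In other words, how large is $M_n$, the largest size of the support of a local maximum?

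The last condition in \eqref{conds} implies that $f_{i,j}\ge(f_{i,i}+f_{j,j})/2$ for all $i,j\in I$. Pittel \cite{Pit} calls a set with this property a K-set. If $L_n$ is the largest size of a K-set, then $M_n\le L_n$. For the uniform $F$, Kingman \cite{Kin} showed that $L_n\le(2.49\ldots)n^{1/2}$ with high probability (w.h.p.). Pittel treated the positive, differentiable, non-increasing densities with increasing hazard rate. He lowered the constant to $2.14\ldots$ and, with a little more smoothness, proved that $L_n\ge2n^{1/3}$ w.h.p. He also obtained a logarithmic bound for those special supports that contain no smaller non-trivial equilibrium, and he conjectured that $M_n$ itself is of (poly)logarithmic order for his class of densities. The conjecture is restated by Chen and Pittel \cite{ChePit}.

Much more is known about the {\it global\/} optimum, whose support is very small; see Chen, Peng and Zhang \cite{CPZ}, Chen and Pittel \cite{ChePit}, and the recent sharp result of Chen \cite{Che} for Gaussian matrices. Those arguments compare the optimum with the best vertex of $\Delta_n$, and this comparison is not available for a local maximum. We know of no earlier bound on $M_n$ of order below $n^{1/2}$.

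In this paper we prove the conjectured bound, and then determine $M_n$. To begin with, for {\it every\/} continuous $F$ on $[0,1]$,
\begin{equation}\label{res1}
M_n/\log n\to0\quad\text{in probability},
\end{equation}
and here $\log n$ cannot be replaced with any function of smaller order (Theorem \ref{general}).

The exact order depends on the behavior of $F$ near the top fitness. Let $F$ have a density $g$, let $\alpha>0$, and consider two conditions.

\smallskip
{\bf (A)} The ratio $g(x)/(1-x)^{\alpha-1}$ is bounded on $[0,1)$, and it is bounded away from $0$ on some interval $(1-\ell,1)$, $0<\ell\le1$.

{\bf (B)} $\alpha\ge1$, and this ratio is a positive Lipschitz function on $[0,1]$.
\smallskip

\noindent Under {\bf (A)} we prove (Theorem \ref{first}) that, in probability,
\begin{equation}\label{res2}
M_n\sim c_\alpha\,\frac{\log n}{\log\log n},\qquad c_\alpha:=\begin{cases}4/\alpha,&\alpha\le1,\\ 2+2/\alpha,&\alpha\ge1.\end{cases}
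\end{equation}
Every density in Pittel's class meets {\bf (A)} with $\alpha=1$, so for all of them the constant is $4$. For $g(x)=2(1-x)$ it is $3$. The formula changes at $\alpha=1$ because, beyond this point, invasion by the alleles outside the support becomes a binding constraint.

Let $Z_{n,r}$ be the number of supports of size $r$ of local maxima, and set
\[
m_{n,r}:=\ex[Z_{n,r}],\qquad r_n:=\max\{r:\,m_{n,r}\ge n^{-1/4}\}.
\]
Under {\bf (B)}, and so for every positive Lipschitz density, we prove (Theorem \ref{two}) that
\begin{equation}\label{res3}
\pr\bigl(M_n\in\{r_n-1,r_n\}\bigr)\to1,\qquad \pr(M_n=r_n)=1-e^{-m_{n,r_n}}+o(1).
\end{equation}
Both values are needed for infinitely many $n$. We have no closed formula for $r_n$. For the uniform $F$, Corollary \ref{uniform} gives
\begin{equation}\label{res4}
r_n=\rho^*+O\Bigl(\frac{\sqrt{\log n}}{\log\log n}\Bigr),\quad\text{where}\quad\rho^*\log\frac{\rho^*}{2\pi\sqrt e}=4\log n .
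\end{equation}

Finally, a short argument (Theorem \ref{Kset}) shows that w.h.p. $L_n\ge(2/3-o(1))n^{1/2}$ for every continuous $F$. This closes the gap between the exponents $1/3$ and $1/2$ in \cite{Pit}. It also shows that the pairwise test alone cannot lead to \eqref{res1}.

Our starting point is that the matrix $\{1-f_{i,j}\}_{i,j\in I}$ must be positive semidefinite. Such matrices fill a very small volume. For correlation matrices this volume was computed by Johnson and N\ae vdal \cite{JN}, and its asymptotics by B\"ohm and Hornik \cite{BH}; see Hansen \cite{Han} for a recent account. The model for \eqref{res3} is the theorem of Matula and of Bollob\'as and Erd\H os on the clique number of a random graph; see \cite{BE}. However, a subset of a support is not a support, and the entries on a support are dependent. We handle the first difficulty by merging the rarest allele into the others. For the second we use a convexity argument that goes back to Rogers and Shephard \cite{RS2}.

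\section{Proofs}

Set $h_{i,j}=1-f_{i,j}$ and $H_I=\{h_{i,j}\}_{i,j\in I}$. Let $\xi_1,\xi_2,\dots$ be independent copies of $h_{1,1}$. Their density, when it exists, is $\gamma(h)=g(1-h)$. A symmetric $r\times r$ matrix is identified with its $N_r:=r(r+1)/2$ entries on and above the diagonal. Volume refers to these coordinates, and $\mu_r$ is the distribution of $H_{[r]}$. We write $U=\one\one^T$. The letters $c,C$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on $F$. Throughout, $n$ is large.

\subsection{Supports and positive definite matrices}

Let $\mathcal S_r$ be the set of positive definite $r\times r$ matrices $H$ with entries in $[0,1]$ such that all coordinates of $x(H):=H^{-1}\one$ are positive. If $H_I\in\mathcal S_r$ and $x=x(H_I)$, we say that $i\notin I$ {\it invades\/} $I$ when $\sum_{j\in I}h_{i,j}x_j\le1$. Given $H_I$, the alleles outside $I$ invade independently, each with probability
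\[
q(x):=\pr\Bigl(\sum_j\xi_jx_j\le1\Bigr).
\]

\begin{Lemma}\label{char}
Almost surely, an $r$-set $I$ is the support of a local maximum iff $H_I\in\mathcal S_r$ and no allele invades $I$. Consequently
\begin{equation}\label{m=}
m_{n,r}=\binom nr\int_{\mathcal S_r}\bigl(1-q(x(H))\bigr)^{n-r}\,d\mu_r(H).
\end{equation}
\end{Lemma}

\begin{proof}
On $\Delta_n$ we have $V(p)=1-p^THp$, where $H=H_{[n]}$. Let $p$ be a local maximum with support $I$, and let $v=p^THp\ge0$. By \eqref{conds}, $H_Ip_I=v\one$, and $z^TH_Iz\ge0$ for $z\perp\one$. Every vector in $\mathbb R^I$ equals $tp_I+z$ for some $z\perp\one$, and the form takes the value $t^2v+z^TH_Iz\ge0$ there. Since $F$ is continuous, a.s. $H_I$ is nonsingular. So $H_I\succ0$, $v>0$ and $x(H_I)=p_I/v$. By \eqref{conds}, $\sum_jh_{i,j}x_j\ge1$ for $i\notin I$, and equality has probability zero.

Conversely, set $v=1/\sum_jx_j$, and let $p=vx$ on $I$ and $p=0$ elsewhere. If $p+z\in\Delta_n$, then $z_i\ge0$ for $i\notin I$, and
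\[
(p+z)^TH(p+z)-v=\sum_{i\notin I}\bigl[2((Hp)_i-v)+O(\|z\|_1)\bigr]z_i+z_I^TH_Iz_I .
\]
This is positive for small $z\ne0$.
\end{proof}

Introduce $s_r=2\sqrt{r^{-1}\log(2r)}$ and the convex sets
\[
\mathcal E_r=\{H\succeq0:\ h_{i,i}\le1\ \ \forall i\},\qquad \mathcal C_r=\{H\in\mathcal E_r:\ |h_{i,j}|\le s_r\ \ \forall i\ne j\}.
\]
Let $\omega_j=j^{-j/2}e^{O(j)}$ be the volume of the unit ball $\mathbb B^j\subset\mathbb R^j$. The next lemma collects standard facts; cf. \cite[Sections 2 and 3]{Han}.

\begin{Lemma}\label{volume}
{\bf (a)} $\log\vol\mathcal E_r=-\frac{r^2}4\log\frac r{2\pi\sqrt e}+O(r\log 2r)$.

{\bf (b)} $\vol\mathcal C_r\ge\frac12\vol\mathcal E_r$.

{\bf (c)} For $y\ge1$, $\vol\{H\in\mathcal E_r:\prod_ih_{i,i}\le1/y\}\le(r+1)^ry^{-r/2}\vol\mathcal E_r$.

{\bf (d)} Given $A\in\mathcal E_j$, the last rows that extend $A$ to a matrix in $\mathcal E_{j+1}$ form a set of volume at most $\omega_j$.

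{\bf (e)} The set $\mathcal T_r=\{H\succeq0:\tr H\le2r\}$ has volume $r^{-N_r/2}e^{O(r^2)}$.
\end{Lemma}

\begin{proof}
The Wishart distribution with $r+1$ degrees of freedom has density proportional to $e^{-\tr H/2}$ on $\{H\succeq0\}$, and
\[
J_r:=\int_{H\succeq0}e^{-\tr H}dH=\pi^{r(r-1)/4}\prod_{j=2}^{r+1}\Gamma(j/2).
\]
The substitution $h_{i,j}=(h_{i,i}h_{j,j})^{1/2}c_{i,j}$ has Jacobian $\prod_ih_{i,i}^{(r-1)/2}$. Hence $\vol\mathcal E_r=J_r/\Gamma(\frac{r+3}2)^r$. By homogeneity, $\vol\mathcal T_r=(2r)^{N_r}J_r/N_r!$. Stirling's formula gives (a) and (e).

The same substitution shows that, for $H$ uniform on $\mathcal E_r$, the $h_{i,i}$ are independent with density $\frac{r+1}2h^{(r-1)/2}$. So $\ex\prod_ih_{i,i}^{-r/2}=(r+1)^r$, and (c) follows by Markov's inequality. It also shows that $\{c_{i,j}\}$ has the same distribution as in the Wishart case. This is the distribution of the Gram matrix of $r$ independent uniform unit vectors in $\mathbb R^{r+1}$. Thus $\pr(|c_{i,j}|>s_r)\le2e^{-rs_r^2/2}=1/(2r^2)$, which gives (b). In (d), the off-diagonal part of the new row lies in $A^{1/2}\mathbb B^j$, and $\det A\le1$.
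\end{proof}

We also need a weighted form of the inequality of Rogers and Shephard \cite{RS2} for sections and projections.

\begin{Lemma}\label{marginal}
Let $\mathcal K$ be a compact convex set of dimension $D$. Let $X$ have a density $w$ on $\mathcal K$ such that, for some $L\ge0$,
\[
w((1-\eps)a+\eps b)\ge(1-\eps)^Lw(a),\qquad a,b\in\mathcal K,\ \ 0\le\eps<1.
\]
If $T$ is an affine map into $\mathbb R^d$ and $\vol T\mathcal K>0$, then the density of $TX$ is at most
\[
\bigl[e\bigl(1+(D+L)/d\bigr)\bigr]^d\big/\vol T\mathcal K .
\]
For $D+L=O(r^2)$ and $d=N_k$, $1\le k\le r$, the numerator is $e^{O(kr)}$.
\end{Lemma}

\begin{proof}
Up to a constant factor, the density $\phi(y)$ of $TX$ is the integral of $w$ over the fiber $\mathcal K\cap T^{-1}y$. Contracting this fiber toward $b\in\mathcal K$, we get
\[
\phi((1-\eps)y+\eps Tb)\ge(1-\eps)^{D+L}\phi(y).
\]
Therefore $1\ge\eps^d\,\vol(T\mathcal K)\,(1-\eps)^{D+L}\phi(y)$. Take $\eps=d/(d+D+L)$. The last claim follows from $k^2\log(er/k)\le kr$.
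\end{proof}

\subsection{Estimate of $M_n$ for a general distribution}

Let $Q(\delta)=\sup_a\,[F(a+\delta)-F(a)]$. As $F$ is continuous, $Q(\delta)\to0$ when $\delta\to0$.

\begin{Theorem}\label{general}
{\bf (a)} There is an absolute constant $C$ such that, for every continuous $F$ on $[0,1]$, both $m_{n,r}$ and $\pr(M_n\ge r)$ are at most
\begin{equation}\label{Qbound}
\Bigl[n\bigl(C\,Q(r^{-1/2})\bigr)^{(r+1)/2}\Bigr]^r .
\end{equation}
In particular, $M_n/\log n\to0$ in probability.

{\bf (b)} For every sequence $\eps_n\to0$ there is a continuous $F$ on $[0,1]$ such that $\limsup_n\pr(M_n\ge\eps_n\log n)=1$.
\end{Theorem}

\begin{proof}
{\bf (a)} A principal submatrix of a positive definite matrix is positive definite. So both quantities are at most $n^r\mu_r(\mathcal E_r)$. Tile $\mathbb R^{N_r}$ with cubes of side $r^{-1/2}$. Each cube has $\mu_r$-measure at most $Q(r^{-1/2})^{N_r}$. A matrix with entries of modulus at most $r^{-1/2}$ has Frobenius norm at most $r^{1/2}$, and so trace norm at most $r$. Hence every matrix in a cube that meets $\mathcal E_r$ has trace norm at most $2r$, and belongs to $\mathcal T_r-\mathcal T_r$. The difference body inequality \cite{RS1} states that $\vol(\mathcal T-\mathcal T)\le\binom{2N}N\vol\mathcal T$ for a convex body $\mathcal T\subset\mathbb R^N$. By Lemma \ref{volume}(e), at most $C^{N_r}$ cubes meet $\mathcal E_r$. This proves \eqref{Qbound}. For fixed $\eps>0$ and all $r\ge\eps\log n$, the bound is below $n^{-r}$.

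{\bf (b)} We use the connection between local maxima and cliques, which goes back to Motzkin and Straus \cite{MS}. Let $\xi_1$ be uniform on $[b_k/2,b_k]$ with probability $2^{-k}$, $k\ge1$, where $b_1=1$ and $b_{k+1}<b_k/2$. Suppose that $b_1,\dots,b_k$ have been chosen. Join $i$ and $j$ if $h_{i,j}\le b_{k+1}$. Whatever the later choices are, this is a random graph with edge probability $p=2^{-k}$.

Let $r=\lceil1.5\log_{1/p}n\rceil$, and consider the $r$-cliques among the $n'\sim n/2$ vertices with $h_{i,i}\ge1/2$. Given $n'$, their number has relative variance at most $\sum_{j\ge2}(r^2p^{-r/2}/n')^j\to0$. For a given clique, the probability that some outside vertex has at most $4/b_k$ non-neighbors in it is at most $C_knr^{4/b_k}p^r\to0$. So we can fix $n=n_k\ge k$ so large that $r\ge\eps_n\log n$ and, with probability at least $1-1/k$, one of these cliques $I$ has no such outside vertex.

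Now choose $b_{k+1}<\min\{b_k/2,\,1/(8n_k)\}$. The diagonal of $H_I$ lies in $[1/2,1]$, and its off-diagonal row sums are at most $1/8$. So $H_I\succ0$, $\|x\|_\infty\le8/3$, and then $x_j\ge2/3$ for all $j\in I$. For $i\notin I$ we get $\sum_jh_{i,j}x_j\ge(4/b_k)(b_k/2)(2/3)>1$. By Lemma \ref{char}, $I$ is a support.
\end{proof}

\subsection{Asymptotic value of $M_n$}

In this subsection we assume {\bf (A)}. Thus $\gamma(h)\le Ch^{\alpha-1}$ on $(0,1]$, and $\gamma(h)\ge ch^{\alpha-1}$ on $(0,\ell)$. Define $\rho=\rho(n)$ by
\[
\rho\log\rho=c_\alpha\log n,\qquad\text{so that}\quad\rho\sim c_\alpha\log n/\log\log n .
\]

\begin{Theorem}\label{first}
Under {\bf (A)}, $M_n/\rho\to1$ in probability. If $\alpha\ge1$, there is a constant $B$ such that $|r_n-\rho|\le B\rho/\log\rho$, and w.h.p. $|M_n-\rho|\le B\rho/\log\rho$.
\end{Theorem}

First we estimate the probability of invasion. For $x\in(0,\infty)^r$, set
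\[
u_j=\min\{1,1/(rx_j)\},\qquad\Lambda(x)=\prod_ju_j .
\]

\begin{Lemma}\label{invasion}
We have $q(x)=\Lambda(x)^\alpha e^{O(r)}$. Moreover, if $h\in[0,1]^r$ and $h\cdot x\le1$, then $\prod_jh_j\le2^r\Lambda(x)$.
\end{Lemma}

\begin{proof}
For such $h$ we have $\sum_jh_j/u_j\le\sum_jh_j(1+rx_j)\le2r$. The second claim follows by the arithmetic-geometric mean inequality. It also follows that
\[
q(x)\le e^{2r}\prod_j\ex\bigl[e^{-\xi_j/u_j}\bigr]\le C^r\Lambda(x)^\alpha .
\]
In the other direction, $q(x)\ge\prod_j\pr(\xi_j\le u_j)\ge c^r\Lambda(x)^\alpha$.
\end{proof}

Next we find supports with nearly equal frequencies and mean fitness close to $1-v$.

\begin{Lemma}\label{exist}
There is a constant $C_0$ with the following property. Suppose that $r\to\infty$, $r\le\log n$, $12s_r\le v\to0$, and
\begin{equation}\label{twoconds}
n\,(C_0v^\alpha)^r\le1,\qquad\bigl(C_0\,r^{1/2}v^{1-\alpha}\bigr)^{r/2}\le n .
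\end{equation}
Then w.h.p. $Z_{n,r}\ge1$.
\end{Lemma}

\begin{proof}
Let $\Pi=\mathrm{Id}-U/r$, $\lambda=\ell-3v$ and $\eta=r^{-10}$. Let $\mathcal K$ be the image of $\mathcal C_r$ under the affine map
\[
G\mapsto H=H_0+\eta\,(G-\Pi G\Pi),\qquad H_0:=vU+v\Pi+\lambda\,\Pi G\Pi .
\]
The set $\mathcal K$ is convex, and it is invariant under permutations of the indices. The entries of $G-\Pi G\Pi$ have modulus at most $3(s_r+1/r)$. So the off-diagonal entries of $H$ lie in $[v/2,2v]$, and the diagonal entries lie in $[v,\ell)$. Furthermore $H_0\succeq v\,\mathrm{Id}$, $H_0\one=rv\one$ and $\|H-H_0\|\le2r\eta$. Hence $H\succ0$, and $x_j(H)=(1+o(1))/(rv)$ uniformly. By Lemma \ref{invasion},
\begin{equation}\label{Kgood}
\mathcal K\subset\mathcal S_r,\qquad q(x(H))\le(Cv^\alpha)^r\quad(H\in\mathcal K).
\end{equation}

Let $T_k$ send a matrix to its leading $k\times k$ block, $1\le k\le r$. The matrices of $(k/r)^{1/2}\mathcal C_k$, bordered with zeros, belong to $\mathcal C_r$. On them, the linear part of the map $G\mapsto T_kH$ is $G\mapsto\lambda PGP+\eta(G-PGP)$, where $P=T_k\Pi$. The eigenvalues of $P$ are $1,\dots,1,1-k/r$. So this linear map has $N_k-k$ eigenvalues equal to $\lambda$, and $k$ eigenvalues in $[\eta,\lambda]$. By Lemma \ref{volume}(a),(b),
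\begin{equation}\label{Kvol}
\vol T_k\mathcal K\ge\tfrac12\lambda^{N_k}\eta^k(k/r)^{N_k/2}\vol\mathcal E_k\ge r^{-N_k/2}e^{-O(kr)}.
\end{equation}
Let $\phi_k$ be the density of $T_kH$ for $H$ uniform on $\mathcal K$. Lemma \ref{marginal} gives $\phi_k\le r^{N_k/2}e^{O(kr)}$.

For an $r$-set $I$, introduce
\[
W_I=\frac{\mathbb I(H_I\in\mathcal K)}{\vol\mathcal K\cdot\prod_{i\le j\in I}\gamma(h_{i,j})},\qquad\text{so that }\ex[W_I]=1 .
\]
These variables are independent for disjoint sets. On $T_k\mathcal K$ we have $\prod_{i\le j}\gamma(a_{i,j})\ge v^{(\alpha-1)N_k}e^{-O(kr)}$. Also $1\le r^{1/2}v^{1-\alpha}\le r^{O(1)}$. So, for $|I\cap I'|=k\ge1$,
\[
\ex[W_IW_{I'}]=\int\frac{\phi_k(A)^2\,dA}{\prod_{i\le j}\gamma(a_{i,j})}\le e^{O(kr)}\bigl(r^{1/2}v^{1-\alpha}\bigr)^{N_k}\le\bigl(Cr^{1/2}v^{1-\alpha}\bigr)^{kr/2}.
\]
If $C_0$ is large, this is at most $(2^{-r}n)^k$. The fraction of pairs $(I,I')$ with $|I\cap I'|=k$ is at most $(r^2/n)^k$. So the average of the $W_I$ has variance at most $\sum_{k\ge1}(r^22^{-r})^k\to0$, and it tends to $1$ in probability. By \eqref{twoconds} and \eqref{Kgood}, the invaded sets contribute at most $n(Cv^\alpha)^r\le2^{-r}$ to its expectation. Hence w.h.p. some $I$ with $H_I\in\mathcal K$ is not invaded.
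\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
{\bf (a)} Let $\alpha<1$, and fix $\eps\in(0,1/2)$. Since $Q(\delta)=O(\delta^\alpha)$, the bracket in \eqref{Qbound} is at most $n^{-\eps+o(1)}$ for $r=\lceil(1+\eps)\rho\rceil$. For $r=\lfloor(1-\eps)\rho\rfloor$ and $v=12s_r$, the left sides in \eqref{twoconds} are $n^{-1+2\eps+o(1)}$ and $n^{1-\eps+o(1)}$. So Lemma \ref{exist} applies.

{\bf (b)} Let $\alpha\ge1$, and set $\beta=1-1/\alpha$, so that $c_\alpha=4-2\beta$. For the lower bound take
\[
r=\lceil\rho-B\rho/\log\rho\rceil,\qquad v=(C_0n^{1/r})^{-1/\alpha}=r^{-1/(2\alpha+2)+o(1)}.
\]
The first condition in \eqref{twoconds} holds with equality. The second reads $r\log r+Cr\le c_\alpha\log n$, and it holds if $B$ is large. So w.h.p. $Z_{n,r}\ge1$. In particular $m_{n,r}\ge1/2$, and $r_n\ge r$.

For the upper bound, Theorem \ref{general} disposes of $r>\log n$. Let $\rho/2\le r\le\log n$, and set
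\[
q_0:=n^{-1}\log^3n .
\]
The matrices with $q(x(H))>q_0$ contribute at most $n^re^{-(n-r)q_0}\le e^{-(\log n)^3/2}$ to \eqref{m=}. Let $H\in\mathcal S_r$ have $q(x(H))\le q_0$. Each row satisfies $\sum_jh_{i,j}x_j=1$. So, by both parts of Lemma \ref{invasion},
\begin{equation}\label{row}
\prod_j\gamma(h_{i,j})\le e^{O(r)}\Lambda(x)^{\alpha-1}\le e^{O(r)}n^{-\beta}\qquad\text{for every }i.
\end{equation}
Multiply these bounds over a set $J$ of rows. Each entry in these rows occurs once or twice, and $\gamma$ is bounded. Therefore
\begin{equation}\label{rows}
\prod_{i\le j:\ \{i,j\}\cap J\ne\emptyset}\gamma(h_{i,j})\le\bigl(e^{O(r)}n^{-\beta/2}\bigr)^{|J|}.
\end{equation}
Take $J=[r]$, and use $1-\beta/2=c_\alpha/4$ and Lemma \ref{volume}(a). For every set $\mathcal A$ of such matrices we obtain
\begin{equation}\label{Abound}
\binom nr\mu_r(\mathcal A)\le\exp\Bigl(\frac r4\bigl(\rho\log\rho-r\log r\bigr)+O(r^2)\Bigr)\frac{\vol\mathcal A}{\vol\mathcal E_r}.
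\end{equation}
If $r\ge\rho+B\rho/\log\rho$, then $r\log r-\rho\log\rho\ge(r-\rho)\log\rho\ge Br/2$. For large $B$ this gives $m_{n,r}\le e^{-r^2}$, which bounds both $r_n$ and $M_n$.
\end{proof}

\subsection{Estimate of $m_{n,r+1}/m_{n,r}$}

In this subsection and the next we assume {\bf (B)}. Then $\gamma(h)=h^{\alpha-1}\psi(h)$, where $\log\psi$ has a Lipschitz constant $L_0$. With $K=\alpha-1+L_0$, it follows that
\begin{equation}\label{contract}
\gamma((1-\eps)a+\eps b)\ge(1-\eps)^K\gamma(a),\qquad a,b\in[0,1],\ \ 0\le\eps<1 .
\end{equation}
All estimates below are uniform over $r$ in the window
\[
\mathcal W=\{r:\ |r-\rho|\le2B\rho/\log\rho\}.
\]
In this window
\begin{equation}\label{window}
r^r=n^{4-2\beta}e^{O(r)},\qquad e^{O(r)}=n^{o(1)}.
\end{equation}

Call $H\in\mathcal S_r$, and its vector $x=x(H)$, {\it regular\/} if
\[
q(x)\le q_0\qquad\text{and}\qquad Y(x):=\prod_j\max\{1,x_j\}\le e^{B'r}.
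\]
Since $h_{j,j}\le1$ and $h_{j,j}x_j\le1$, we have $\prod_jh_{j,j}\le1/Y(x)$. By \eqref{Abound} and Lemma \ref{volume}(c), we can fix the constant $B'$ so that
\begin{equation}\label{irregular}
\text{the irregular matrices contribute at most $e^{-r^2}$ to $m_{n,r}$.}
\end{equation}

Call a coordinate {\it heavy\/} if $x_j\ge\tau:=\rho^{-1}\log\rho$. If a regular $x$ has $t$ heavy coordinates, then by Lemma \ref{invasion}
\[
n^{1/\alpha}e^{-O(r)}\le1/\Lambda(x)\le(r\tau)^r\,r^t\,Y(x)=r^{t+o(r)} .
\]
Since $c_\alpha\le4$, it follows that
\begin{equation}\label{heavy}
\text{a regular $x$ has at least $r/(5\alpha)$ heavy coordinates.}
\end{equation}

We need two comparisons for $q$ that are finer than Lemma \ref{invasion}.

\begin{Lemma}\label{qcomp}
Let $x\in(0,\infty)^r$.

{\bf (a)} Let $x^R$ be $x$ with the coordinates in $R$ deleted, where $|R|=k\le r/2$. Then $q(x^R)\le e^{O(k)}q(x)\prod_{j\in R}\max\{1,rx_j\}^\alpha$.

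{\bf (b)} If $x$ has $t$ heavy coordinates and $0\le\eps\le1$, then
\[
q(e^\eps x)\le e^{-\eps(\alpha t-C/\tau)}q(x).
\]
\end{Lemma}

\begin{proof}
{\bf (a)} If $\xi_j\le u_j$ for $j\in R$, and $\sum_{j\notin R}\xi_jx_j\le1-k/r$, then $\xi\cdot x\le1$. The first event has probability at least $c^k\prod_{j\in R}u_j^\alpha$. By the substitution $\xi\mapsto(1-k/r)\xi$ and \eqref{contract}, the second has probability at least $(1-k/r)^{(K+1)r}q(x^R)$.

{\bf (b)} Let $d(h)=1+(e^\eps-1)h$. The map $\varphi(h)=e^\eps h/d(h)$ is a bijection of $[0,1]$, with $h\le\varphi(h)\le e^\eps h$, and
\[
\frac{\gamma(\varphi(h))\varphi'(h)}{\gamma(h)}=\frac{e^{\alpha\eps}}{d(h)^{\alpha+1}}\cdot\frac{\psi(\varphi(h))}{\psi(h)}\ge e^{\eps(\alpha-Ch)} .
\]
Apply $\varphi$ to each $\xi_j$ with $j$ heavy. This maps $\{e^\eps\xi\cdot x\le1\}$ injectively into $\{\xi\cdot x\le1\}$. On the first set the sum of these $\xi_j$ is at most $1/\tau$.
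\end{proof}

The next lemma replaces the deletion of a vertex from a clique. Index the matrices of $\mathcal S_{r+1}$ by $0,1,\dots,r$, and let $\mathcal R$ be the set of the regular ones with $x_0=\min_jx_j$. For $H\in\mathcal R$ write
\[
H=\begin{pmatrix}a&b^T\\ b&A\end{pmatrix},\qquad s=\sum_{j=0}^rx_j,\qquad\theta=\frac{x_0}s\le\frac1{r+1}.
\]
Replace each allele $A_i$, $i\ge1$, with the mixture $(1-\theta)A_i+\theta A_0$. The matrix of the $r$ mixtures is
\begin{equation}\label{H'}
H'=(1-\theta)^2A+\theta(1-\theta)(b\one^T+\one b^T)+\theta^2aU .
\end{equation}

\begin{Lemma}\label{merge}
Let $r,r+1\in\mathcal W$. For $H\in\mathcal R$ we have $H'\in\mathcal S_r$, and $x':=x(H')=(x_1,\dots,x_r)/(1-\theta)$. For every measurable $\Phi\ge0$,
\[
\int_{\mathcal R}\Phi(H')\,d\mu_{r+1}(H)\le n^{-2+o(1)}\int_{\mathcal S_r}\Phi\,d\mu_r .
\]
\end{Lemma}

\begin{proof}
Let $S$ be the nonsingular stochastic matrix with rows $e_0$ and $(1-\theta)e_i+\theta e_0$, $i\ge1$. Then
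\[
\widetilde H:=SHS^T=\begin{pmatrix}a&u^T\\ u&H'\end{pmatrix},\qquad u:=(1-\theta)b+\theta a\one,
\]
is positive definite, with entries in $[0,1]$. The vector $x'=(x_1,\dots,x_r)/(1-\theta)$ has sum $s$, and $S^T(0,x')=x$. So $\widetilde H(0,x')=S\one=\one$, that is,
\begin{equation}\label{ux}
H'x'=\one,\qquad u^Tx'=1 .
\end{equation}
This proves the first claim. Set $\sigma=u^T(H')^{-1}u$. We have $\sigma<a$, because $\widetilde H\succ0$. By the Cauchy--Schwarz inequality, $s\sigma\ge(u^T(H')^{-1}\one)^2=1$. Thus
\begin{equation}\label{sigma}
1\le s\sigma<sa .
\end{equation}

Fix $(a,b)$, and consider the smooth map $A\mapsto H'$. Given $H'$, the relation $u^Tx'=1$ is an affine equation for $\theta$. It fails at $\theta=1$, since $sa>1$. So it determines $\theta$, and then \eqref{H'} determines $A$. Hence the map is injective. Differentiating \eqref{H'} and \eqref{ux}, we get
\begin{gather*}
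dH'=(1-\theta)^2dA+W\frac{d\theta}{1-\theta},\qquad W:=u\one^T+\one u^T-2H',\\
(sa-1)\frac{d\theta}{1-\theta}=u^T(H')^{-1}(dH')\,x' .
\end{gather*}
So $(1-\theta)^2dA$ is the image of $dH'$ under a rank one perturbation of the identity. As $Wx'=su-\one$, the determinant of this perturbation is
\[
1-\frac{u^T(H')^{-1}Wx'}{sa-1}=1-\frac{s\sigma-1}{sa-1},
\]
which lies in $(0,1]$ by \eqref{sigma}. Therefore $|\det(\partial A/\partial H')|\le(1-\theta)^{-2N_r}=e^{O(r)}$.

Each entry of $H'$ is a convex combination of the corresponding entry of $A$, with weight $(1-\theta)^2$, and a number in $[0,1]$. By \eqref{contract}, the density of $\mu_r$ at $A$ is at most $e^{O(r)}$ times its density at $H'$. By \eqref{row}, the row $(a,b)$ has density at most $e^{O(r)}n^{-\beta}$.

It remains to integrate over $(a,b)$, with $H'$ fixed. Since $\sigma<1$ and $\|\theta a\one\|_2\le1$, both $u$ and $\theta a\one$ lie in the ellipsoid $E=(H'+\mathrm{Id})^{1/2}\mathbb B^r$. So $b\in4E$. By Hadamard's inequality, $\det(H'+\mathrm{Id})\le2^r$. Hence the possible rows $(a,b)$ fill a volume at most $e^{O(r)}\omega_r$, which is $n^{\beta-2}e^{O(r)}$ by \eqref{window}. Multiplying the four bounds completes the proof.
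\end{proof}

Merging loses one coordinate, and so it can make invasion easier. We compensate by shrinking $H'$ slightly.

\begin{Lemma}\label{ratio}
If $r,r+1\in\mathcal W$, then $m_{n,r+1}\le n^{-1/2+o(1)}m_{n,r}+e^{-r^2}$.
\end{Lemma}

\begin{proof}
For $\eps\ge0$ and $H'\in\mathcal S_r$, with $x'=x(H')$, set
\[
D_\eps(H')=\exp\Bigl(-\eps\alpha N_r-\eps L_0\sum_{i\le j}h'_{i,j}\Bigr),\qquad\Phi_\eps(H')=D_\eps(H')\bigl(1-q(e^\eps x')\bigr)^{n-r}.
\]
The map $H'\mapsto e^{-\eps}H'$ sends $\mathcal S_r$ into itself. It multiplies $x'$ by $e^\eps$, and it multiplies $d\mu_r$ by at least $D_\eps(H')$. So
\begin{equation}\label{Phi}
\binom nr\int_{\mathcal S_r}\Phi_\eps\,d\mu_r\le m_{n,r}.
\end{equation}
We shall find $\eps_1,\eps_2$ such that every $H\in\mathcal R$ satisfies, for one of them,
\begin{equation}\label{goal}
q(e^\eps x')\le\max\{q(x),1/n\},\qquad D_\eps(H')\ge n^{-1/2-o(1)} .
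\end{equation}
Since $x'_j\ge x_j$, Lemma \ref{qcomp}(a) gives $q(x')\le C\max\{1,rx_0\}^\alpha q(x)$. Note also that $1/\tau=o(r)$.

{\bf (i)} Suppose that $x_0<\tau$. Then $q(x')\le C(\log r)^\alpha q(x)$. Take $\eps_1=r^{-1}\sqrt{\log r}$. By \eqref{heavy} and Lemma \ref{qcomp}(b),
\[
q(e^{\eps_1}x')\le e^{-\sqrt{\log r}/6}\,q(x')\le q(x).
\]
Also $D_{\eps_1}=\exp(-O(r\sqrt{\log r}))=n^{-o(1)}$.

{\bf (ii)} Suppose that $x_0\ge\tau$, so that all coordinates of $x'$ are heavy. If $q(x')\le1/n$, the first part of \eqref{goal} holds for every $\eps\ge0$. Otherwise Lemma \ref{invasion} gives $1/n\le e^{O(r)}(rx_0)^{-\alpha r}$, whence $q(x')\le C_1n^{1/r}q(x)$ for a constant $C_1$. In either case, by Lemma \ref{qcomp}(b), the first part of \eqref{goal} holds for
\[
\eps_2=\frac{\log(C_1n^{1/r})}{\alpha r-C/\tau}\sim\frac{\log n}{\alpha r^2}.
\]
Since $H'x'=\one$, the row sums of $H'$ are at most $1/\tau$. So $\sum_{i\le j}h'_{i,j}=o(r^2)$, and $D_{\eps_2}=n^{-1/2+o(1)}$.

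This proves \eqref{goal}. It follows that, on $\mathcal R$,
\[
(1-q(x))^{n-r-1}\le n^{1/2+o(1)}\bigl(\Phi_{\eps_1}(H')+\Phi_{\eps_2}(H')\bigr).
\]
By \eqref{irregular}, symmetry, and the inequality $(r+1)\binom n{r+1}\le n\binom nr$,
\[
m_{n,r+1}\le e^{-r^2}+n\binom nr\int_{\mathcal R}(1-q(x))^{n-r-1}\,d\mu_{r+1}.
\]
By Lemma \ref{merge} and \eqref{Phi}, the last term is at most $n^{1+1/2-2+o(1)}m_{n,r}$.
\end{proof}

\subsection{Overlapping supports and the two likely values of $M_n$}

Let $r\in\mathcal W$. For an $r$-set $I$, let $\chi_I$ be the indicator of the event that $I$ is a support and $H_I$ is regular. Set
\[
Z^*=\sum_I\chi_I,\qquad p^*=\ex[\chi_I],\qquad m^*=\binom nrp^* .
\]
By \eqref{irregular}, $m^*=m_{n,r}+o(1)$, and w.h.p. $Z^*=Z_{n,r}$. Let $w(H)=e^{-nq(x(H))}$ for regular $H$, and $w(H)=0$ otherwise. For $q\le q_0$ we have $(1-q)^{n-O(r)}\sim e^{-nq}$. In particular $p^*\sim\ex[w(H_I)]$.

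\begin{Lemma}\label{block}
There is a constant $\kappa\in(0,1/(20\alpha)]$ such that, for $R\subset I$ with $1\le|R|=k\le\kappa r$, almost surely
\[
\Psi(H_R):=\ex[w(H_I)\mid H_R]\le n^{k/2}p^* .
\]
\end{Lemma}

\begin{proof}
Let $\gamma_R(H)$ be the product of the $\gamma(h_{i,j})$ over the pairs $i\le j$ in $R$, and let $\gamma^R(H)$ be the product over the remaining pairs $i\le j$ in $I$. Then $\phi:=\Psi/\int\Psi(A)\,dA$ is the density of the block $H_R$ when $H$ has density proportional to $w\gamma^R$. We first bound $\phi$.

On $\mathcal S_r$, use $x$ and the off-diagonal entries as coordinates. The diagonal is recovered from $Hx=\one$. With the off-diagonal entries fixed, $(H\,dx)_i+x_i\,dh_{i,i}=0$, so the Jacobian is $\det H/\prod_ix_i$. On $\mathcal S_r$ the weight $w$ depends on $x$ only. Thus, conditioned on a regular $x$, the matrix $H$ has density proportional to $\gamma^R(H)\det H$ on the convex set
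\[
\mathcal K_x=\{H\succeq0:\ 0\le h_{i,j}\le1,\ Hx=\one\}.
\]
By \eqref{contract}, and the monotonicity of the determinant on positive semidefinite matrices, this density meets the condition of Lemma \ref{marginal} with $L=KN_r+r$. So we need a lower bound on the volume of $\{H_R:H\in\mathcal K_x\}$.

Let $x_a$ be the largest coordinate of $x$. By \eqref{heavy}, there is a heavy index $b\notin R\cup\{a\}$. Set $y_i=\max\{1,x_i\}$ and $v=1/\sum_ix_i$. Then $1/(rx_a)\le v\le1/2$, where the upper bound comes from \eqref{heavy}. For $i\in R$ define vectors orthogonal to $x$ by
\[
z_i=e_i-\frac{x_i}{x_a}e_a\quad(i\ne a),\qquad z_a=e_a-\frac{x_a}{x_b}e_b\quad(\text{if }a\in R).
\]
We claim that $\mathcal K_x$ contains $vU$ and the $N_k$ matrices
\[
vU+t_{i,j}\,zz^T,\qquad z=z_i+z_j,\quad t_{i,j}=(2ry_iy_j)^{-3},\quad i\le j\text{ in }R .
\]
Only the range of the entries needs checking. If $a\notin\{i,j\}$, the entries of $zz^T$ lie between $-2(x_i+x_j)/x_a\ge-4ry_iy_jv$ and $4$. If $a\in\{i,j\}$, then $\|z\|_\infty\le2x_a/x_b\le2ry_a$, and so $t_{i,j}\|z\|_\infty^2\le1/(2ry_a)\le v$. In both cases the claim follows.

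The restrictions of the $z_i$ to $R$ are the columns of a matrix with determinant $1$. Congruence by this matrix preserves volume. The $N_k$ matrices $(e_i+e_j)(e_i+e_j)^T$, viewed as vectors in $\mathbb R^{N_k}$, have determinant of modulus $4^k$. Hence $\{H_R:H\in\mathcal K_x\}$ contains a simplex of volume at least
\[
\frac1{N_k!}\prod_{i\le j}t_{i,j}\ge\frac{(2r)^{-3N_k}\,Y(x)^{-3(k+1)}}{N_k!}\ge r^{-O(k^2)}e^{-O(kr)} .
\]
Applying Lemma \ref{marginal} and averaging over $x$, we obtain $\phi\le M$, where $M=r^{O(k^2)}e^{O(kr)}$.

Now $\int_0^1\gamma(h)^{-1/\alpha}dh<\infty$. So, by Jensen's inequality,
\[
\int\phi\,\gamma_R\ge\Bigl(\int\phi\,\gamma_R^{-1/\alpha}\Bigr)^{-\alpha}\ge M^{-\alpha}C^{-N_k}.
\]
Since $\int\Psi\gamma_R=\ex[w(H_I)]\sim p^*$, we conclude that
\[
\Psi=\phi\,\frac{\int\Psi\gamma_R}{\int\phi\,\gamma_R}\le2M^{\alpha+1}C^{N_k}p^*\le\bigl(r^{Ck}e^{Cr}\bigr)^kp^* .
\]
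By \eqref{window}, $r^{Ck}e^{Cr}\le n^{1/2}$ when $k\le\kappa r$ and $\kappa$ is small.
\end{proof}

\begin{Lemma}\label{overlap}
For disjoint $I,I'$ we have $\ex[\chi_I\chi_{I'}]\le(1+o(1))(p^*)^2$. Furthermore
\[
\Sigma:=\sum_{0<|I\cap I'|<r}\ex[\chi_I\chi_{I'}]=o\bigl(m^*+(m^*)^2\bigr).
\]
\end{Lemma}

\begin{proof}
Let $R=I\cap I'$ and $k=|R|$. Condition on regular $H_I$ and $H_{I'}$, with vectors $x$ and $x'$. For an upper bound, we only require that no allele outside $I\cup I'$ invades.

{\bf (a)} Let $0\le k\le\kappa r$. An outside allele invades both sets with probability at most $q(x)\,q((x')^R)$. By Lemma \ref{qcomp}(a), \eqref{window} and $\alpha\kappa\le1/20$,
\[
q((x')^R)\le e^{O(r)}r^{\alpha k}q_0\le n^{-1/2}.
\]
So the conditional probability that neither set is invaded is at most
\[
\bigl(1-q(x)-q(x')+q_0n^{-1/2}\bigr)^{n-2r}\le(1+o(1))\,w(H_I)w(H_{I'}).
\]
For $k=0$ this gives the first claim. For $k\ge1$, Lemma \ref{block} yields
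\[
\ex[\chi_I\chi_{I'}]\le(1+o(1))\,\ex[\Psi(H_R)^2]\le2n^{k/2}(p^*)^2 .
\]
These pairs contribute at most $2(m^*)^2\sum_{k\ge1}(r^2n^{-1/2})^k=o((m^*)^2)$ to $\Sigma$.

{\bf (b)} Let $\kappa r<k<r$, and $l=r-k$. Apply \eqref{rows} to $H_{I'}$ with $J=I'\setminus I$, and apply Lemma \ref{volume}(d) $l$ times. Since $\omega_j\le e^{O(r)}r^{-j/2}$ for $j\le r$, we get
\begin{align*}
\pr(H_{I'}\text{ is regular}\mid H_I)&\le\bigl(e^{O(r)}n^{-\beta/2}\bigr)^l\prod_{j=k}^{r-1}\omega_j\\
&\le\bigl(e^{O(r)}n^{-\beta/2}r^{-(r+k)/4}\bigr)^l=\bigl(e^{O(r)}n^{-1}r^{-k/4}\bigr)^l .
\end{align*}
The last step uses \eqref{window}. So $\ex[\chi_I\chi_{I'}]$ is at most $2p^*$ times this bound. Given $I$, there are at most $(rn)^l$ sets $I'$. These pairs contribute at most $2m^*\sum_{l\ge1}(e^{O(r)}r^{-\kappa r/4})^l=o(m^*)$.
\end{proof}

\begin{Theorem}\label{two}
Under {\bf (B)}, $\pr(Z_{n,r}=0)=e^{-m_{n,r}}+o(1)$, uniformly for $r\in\mathcal W$. Moreover w.h.p. $M_n\in\{r_n-1,r_n\}$, and
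\[
\pr(M_n=r_n)=1-e^{-m_{n,r_n}}+o(1).
\]
\end{Theorem}

\begin{proof}
Let $r=r(n)\in\mathcal W$. Passing to subsequences, we may assume that either $m^*\to\infty$ or $m^*$ is bounded. In the first case Lemma \ref{overlap} gives $\mathrm{Var}(Z^*)=o((m^*)^2)$, and so $\pr(Z^*=0)\to0$.

In the second case we use the Stein--Chen method. There is a function $\varphi$, with $|\varphi|\le1$, such that
\[
m^*\varphi(j+1)-j\varphi(j)=\mathbb I(j=0)-e^{-m^*},\qquad j\ge0;
\]
see \cite[Lemma 1.1.1]{BHJ}. Let $Z^I$ count the $r$-sets $I'\subset[n]\setminus I$ such that $H_{I'}$ is regular and no allele of $[n]\setminus I$ invades $I'$. Then $Z^I$ is independent of $\chi_I$, so
\begin{align*}
\pr(Z^*=0)-e^{-m^*}={}&\sum_Ip^*\,\ex\bigl[\varphi(Z^*+1)-\varphi(Z^I+1)\bigr]\\
&+\sum_I\ex\bigl[\chi_I\bigl(\varphi(Z^I+1)-\varphi(Z^*)\bigr)\bigr].
\end{align*}
A set counted by just one of $Z^*$, $Z^I$ either meets $I$ or is invaded by a member of $I$. Hence $\pr(Z^*\ne Z^I)\le m^*(r^2/n+2rq_0)$. In the same way, using part (a) of the proof of Lemma \ref{overlap} with $k=0$,
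\[
\sum_I\pr(\chi_I=1,\ Z^*\ne Z^I+1)\le\Sigma+2(m^*)^2rq_0 .
\]
Both bounds tend to zero, and the first claim follows.

By Theorem \ref{first}, $r_n-1$ and $r_n$ belong to $\mathcal W$. By Lemma \ref{ratio}, $m_{n,r_n-1}\ge n^{1/4-o(1)}$. So w.h.p. $Z_{n,r_n-1}\ge1$. By the definition of $r_n$ and Theorem \ref{general}, $\pr(M_n>r_n)\le n^{-1/4}\log n+o(1)$. Finally, apply the first claim with $r=r_n$.
\end{proof}

\noindent{\bf Note.} One value does not suffice. Take a large $n'$, set $r=r_{n'}-1$, and let $n\le n'$ be the least integer with $m_{n,r}\ge1/2$. Then $n\ge r$ is large, and $r\le r_n$. Together with $n\le n'$ and Theorem \ref{first}, this puts $r$ in the window for $n$. By \eqref{m=}, $m_{n,r}\le\frac n{n-r}\,m_{n-1,r}$, so $m_{n,r}\to1/2$. Lemma \ref{ratio} then forces $r=r_n$. Along these $n$ we have $\pr(M_n=r_n)\to1-e^{-1/2}$.

\begin{Corollary}\label{uniform}
For the uniform distribution, \eqref{res4} holds.
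\end{Corollary}

\begin{proof}
Let $r\in\mathcal W$. Take the set $\mathcal K$ from the proof of Lemma \ref{exist}, with $\ell=1$ and $v=12s_r$. By \eqref{Kgood}, $q\le n^{-2+o(1)}$ on $\mathcal K$. So
\[
(1-o(1))\binom nr\vol\mathcal K\le m_{n,r}\le\binom nr\vol\mathcal E_r .
\]
The first inequality in \eqref{Kvol}, with $k=r$, gives $\vol\mathcal K\ge e^{-O(r^2s_r)}\vol\mathcal E_r$. By Lemma \ref{volume}(a),
\[
\frac4r\log m_{n,r}=4\log n-r\log\frac r{2\pi\sqrt e}+O\bigl(\sqrt{\log n}\bigr).
\]
Apply this with $r=r_n$ and $r=r_n+1$.
\end{proof}

\subsection{Likely order of the maximum size of a K-set}

\begin{Theorem}\label{Kset}
For every continuous $F$ and every $\eps>0$, w.h.p. $L_n\ge(2/3-\eps)n^{1/2}$.
\end{Theorem}

\begin{proof}
The variables $y_i=F(f_{i,i})$ are independent and uniform on $[0,1]$. Let $S=\{i:y_i\le n^{-1/2}\}$, so that $|S|\sim n^{1/2}$ in probability. Call a pair $\{i,j\}\subset S$ bad if $f_{i,j}<(f_{i,i}+f_{j,j})/2$. Given the diagonal, the pairs are bad independently, with probabilities at most $\max\{y_i,y_j\}$. Given $S$, the variables $n^{1/2}y_i$, $i\in S$, are independent and uniform. So, in probability,
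\[
\sum_{\{i,j\}\subset S}\max\{y_i,y_j\}\sim\binom{|S|}2\cdot\frac23\,n^{-1/2}\sim\frac13\,n^{1/2}.
\]
By Chebyshev's inequality, w.h.p. there are at most $(1/3+\eps/2)n^{1/2}$ bad pairs. Deleting one member of each bad pair from $S$ leaves a K-set.
\end{proof}

With the upper bound in \cite{Pit}, this shows that for Pittel's class $L_n$ is w.h.p. of order $n^{1/2}$ exactly.

\begin{thebibliography}{99}

\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.

\bibitem{BH} W. B\"ohm and K. Hornik, \emph{Generating random correlation matrices by the simple rejection method: why it does not work}, Statist. Probab. Lett. \textbf{87} (2014).

\bibitem{BE} B. Bollob\'as and P. Erd\H os, \emph{Cliques in random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976).

\bibitem{Che} X. Chen, \emph{Singleton optimality in standard quadratic programs with the GOE}, arXiv:2605.18620.

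\bibitem{CPZ} X. Chen, J. Peng and S. Zhang, \emph{Sparse solutions to random standard quadratic optimization problems}, Math. Program. \textbf{141} (2013).

\bibitem{ChePit} X. Chen and B. Pittel, \emph{On sparsity of the solution to a random quadratic optimization problem}, arXiv:1802.09446.

\bibitem{Han} P. R. Hansen, \emph{Correlation matrices in high dimensions: volume, spectrum, and extremes}, arXiv:2608.04162.

\bibitem{JN} C. R. Johnson and G. N\ae vdal, \emph{The probability that a (partial) matrix is positive semidefinite}, in: Recent Progress in Operator Theory, Birkh\"auser, 1998.

\bibitem{Kin} J. F. C. Kingman, \emph{Typical polymorphisms maintained by selection at a single locus}, J. Appl. Probab. \textbf{25A} (1988).

\bibitem{MS} T. S. Motzkin and E. G. Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965).

\bibitem{Pit} B. Pittel, \emph{On random quadratic forms: supports of potential local maxima}, J. Appl. Probab. \textbf{55} (2018); arXiv:1708.03255.

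\bibitem{RS1} C. A. Rogers and G. C. Shephard, \emph{The difference body of a convex body}, Arch. Math. \textbf{8} (1957).

\bibitem{RS2} C. A. Rogers and G. C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958).

\end{thebibliography}

\end{document}
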